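\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Cn}{$C^{(n)}$}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bv}[1]{\|#1\|}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
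\newtheorem{quest}{Question}

\begin{document}

\title[The identity crisis from one supercompact]{The identity crisis of $C^{(n)}$-supercompactness from a single supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cardinal which is \Cn-supercompact for every $n$ has the same consistency strength as a supercompact cardinal. Specifically, a forcing of size $\kappa$ turns any supercompact $\kappa$ into the first strongly compact cardinal and makes it indestructibly \Cn-supercompact for all $n$. In that model, for $\lambda=\lambda^{<\kappa}$, every cardinal not excluded by cardinal arithmetic is the image of $\kappa$ under a $\lambda$-supercompact embedding. Furthermore, from an extendible cardinal we obtain a model with a stationary class of supercompact cardinals, each of which is \Cn-supercompact for all $n$. These results strengthen theorems of Hayut, Magidor and Poveda, and of Poveda.
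\end{abstract}

\maketitle

\section{Introduction}

An elementary embedding $j\colon V\to M$ with critical point $\kappa$ can be strong in two ways. The model $M$ may resemble the universe, or the target $j(\kappa)$ may be a large cardinal in its own right. Supercompactness is a demand of the first kind, and the targets given by supercompactness measures are not even cardinals. Bagaria \cite{Bag} studied what happens when one adds a demand of the second kind, using the club classes $C^{(n)}=\{\theta: V_\theta\prec_{\Sigma_n}V\}$.

\begin{defi}[\cite{Bag}]
A cardinal $\kappa$ is \emph{\Cn-supercompact} if for each $\lambda>\kappa$ there is an elementary $j\colon V\to M$ with $\crit(j)=\kappa$, $M^\lambda\subseteq M$ and $\lambda<j(\kappa)\in C^{(n)}$.
\end{defi}

As in \cite{HMP}, the symbols $\mathfrak M$, $\mathfrak K_{\omega_1}$, $\mathfrak K$, $\mathfrak S$ and $\mathfrak S^{(n)}$ stand for the classes of measurable, $\omega_1$-strongly compact, strongly compact, supercompact and \Cn-supercompact cardinals.\footnote{A cardinal $\delta$ is $\omega_1$-strongly compact if every $\delta$-complete filter extends to a countably complete ultrafilter.}

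Hayut, Magidor and Poveda \cite{HMP} proved that Magidor's identity crisis \cite{Mag} extends to these classes: it is consistent that
\begin{equation}\label{crisis}
\min\mathfrak M<\min\mathfrak K_{\omega_1}=\min\mathfrak K=\min\mathfrak S=\min\mathfrak S^{(n)}.
\end{equation}
Their forcing preserves \Cn-supercompactness, which must therefore be present in the ground model, together with a suitable fast function. To get \eqref{crisis} for all $n$ at once they start from a cardinal which is \Cn-extendible for all $n$, a hypothesis that implies Vop\v enka's Principle. Later Poveda \cite{Pov}, starting at the level of huge cardinals, built a model with a stationary class of supercompacts in which every supercompact is $C^{(1)}$-supercompact. He also showed that a supercompact cardinal which is superstrong with suitable targets in $C^{(n)}$ is \Cn-supercompact, and that such a cardinal is a limit of supercompacts (see \cite[\S2.1]{Pov}). All the sources of \Cn-supercompactness known to us thus involve many supercompact cardinals. We address three questions, the second of which is asked in \cite[\S5]{HMP}.

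\begin{quest}\label{Q1}
What is the consistency strength of \Cn-supercompactness, and of \eqref{crisis}?
\end{quest}
\begin{quest}\label{Q2}
Can \Cn-supercompactness survive the addition of many Cohen subsets to $\kappa$?
\end{quest}
\begin{quest}\label{Q3}
For $n\geq 2$, can there be many supercompact cardinals, all of them \Cn-supercompact?
\end{quest}

Call a cardinal $\theta$ \emph{$\lambda$-suitable} if $\cf(\theta)>\lambda$ and $\mu^\lambda<\theta$ for all $\mu<\theta$. Examples are $(2^\lambda)^+$ and every strong limit cardinal of cofinality above $\lambda$. If $\kappa=\crit(j)$, $M^\lambda\subseteq M$ and $j(\kappa)>\lambda$ is a cardinal, then $j(\kappa)$ is $\lambda$-suitable, because it is inaccessible in $M$. Our first theorem says that this can be the only restriction.

\begin{theo}[Main Theorem 1]\label{Main1}
Let $\kappa$ be supercompact. There is a forcing $\PP\subseteq V_\kappa$ such that the following hold in $V^{\PP}$, and in every further extension by $\kappa$-directed closed forcing.
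\begin{enumerate}
\item Let $\kappa\leq\lambda<\theta$ be cardinals with $\lambda^{<\kappa}=\lambda$. There is an elementary $j\colon V\to M$ with $\crit(j)=\kappa$, $M^\lambda\subseteq M$ and $j(\kappa)=\theta$ if and only if $\theta$ is $\lambda$-suitable.
\item $\kappa$ is the first $\omega_1$-strongly compact cardinal.
\end{enumerate}
In particular, for every $n\geq1$, $\kappa$ is \Cn-supercompact and \eqref{crisis} holds.
\end{theo}

Both the hypothesis and the range of targets in (1) are optimal. The theorem answers Questions \ref{Q1} and \ref{Q2}. Our second theorem answers Question \ref{Q3}.

\begin{theo}[Main Theorem 2]\label{Main2}
Let $\Omega$ be extendible. There is a generic extension $W$ in which $\Omega$ is Mahlo and the supercompact cardinals of $W_\Omega=(V_\Omega)^W$ form a stationary subset of $\Omega$. In $W_\Omega$, every supercompact cardinal is \Cn-supercompact for every $n$, with inaccessible targets.
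\end{theo}

Theorem \ref{Main1} is proved in Section \ref{S2} and Theorem \ref{Main2} in Section \ref{S3}. Section \ref{S4} compares them with what was known, and Section \ref{S5} lists what we have not been able to prove.

We write $p\leq q$ when $p$ is stronger than $q$. The terms ``$\eta$-closed'', ``$\eta$-directed closed'' and ``$\eta$-complete'' refer to families of size less than $\eta$. For large cardinals see \cite{Kan}, and for Easton iterations and the lifting of embeddings see \cite{Cum}.

\section{The first strongly compact can be \Cn-supercompact, starting from one supercompact}\label{S2}

We first describe the idea. To send $\kappa$ exactly to $\theta$ we want a chain of $\theta$ many ultrapowers, each end-extending the previous ones below the image of $\kappa$, and each adding fewer than $\theta$ ordinals there. The trouble lies at limit stages of small cofinality, where the direct limit is not closed under short sequences. We use Boolean ultrapowers by Cohen algebras, and we encode end-extension by $\kappa$-complete retractions between these algebras. The inverse limit of a system of retractions turns out to be a forcing of Prikry type. The system can be continued provided that a certain filter, added by this forcing, extends to an ultrafilter in the same extension. The preparation $\PP$ is designed to guarantee this.

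\subsection{An iteration of Prikry-type forcings}
The iteration below is Gitik's \cite{Git86,Git10}. Guiding it by a Laver function goes back to Gitik and Shelah \cite{GS} and Apter and Gitik \cite{AG}. We include the proof of the one property that we need.

\begin{defi}
A triple $(\QQ,\leq,\leq^*)$ is \emph{of $\eta$-Prikry type} if ${\leq^*}\subseteq{\leq}$ are preorders on $\QQ$, the order $\leq^*$ is $\eta$-closed, and for each sentence of the forcing language of $(\QQ,\leq)$ every condition has a $\leq^*$-extension deciding it.
\end{defi}

The last clause only quantifies over $\QQ$ and its regular open subsets. Fix a supercompact $\kappa$ and a Laver function $\ell\colon\kappa\to V_\kappa$ \cite{Lav}. Thus for each $x$ and each cardinal $\Lambda\geq\kappa+|\mathrm{tc}(x)|$ there is $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\Lambda$, $M^\Lambda\subseteq M$ and $j(\ell)(\kappa)=x$.

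\begin{defi}
We define $\PP_\alpha$ for $\alpha\leq\kappa$ by recursion. Call $\eta<\kappa$ \emph{active} if $\eta$ is inaccessible, $\ell''\eta\subseteq V_\eta$, and $\ell(\eta)=(\dot\QQ_\eta,\mu)$, where $\mu$ is an ordinal and $\dot\QQ_\eta$ is a $\PP_\eta$-name for a forcing of $\eta$-Prikry type.

A condition in $\PP_\alpha$ is a function $p$ whose domain is a set of active stages below $\alpha$, bounded below each inaccessible $\zeta\leq\alpha$. Each $p(\eta)$ is a $\PP_\eta$-name for an element of $\dot\QQ_\eta$, of least rank among the names forced to equal it. We put $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and
\begin{enumerate}
\item[(a)] $q\res\eta\Vdash q(\eta)\leq p(\eta)$ for all $\eta\in\dom(p)$;
\item[(b)] $q\res\eta\Vdash q(\eta)\leq^* p(\eta)$ for all but finitely many $\eta\in\dom(p)$.
\end{enumerate}
We say that $q$ is \emph{direct over $p$ from $\beta$ on} if all exceptions to (b) are below $\beta$. Let $\PP=\PP_\kappa$.
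\end{defi}

Note that $\PP\subseteq V_\kappa$, and that $|\PP_\alpha|<\zeta$ whenever $\zeta>\alpha$ is active. For $r\leq q\res\beta$ in $\PP_\beta$, write $r\cat q$ for $r\cup q\res[\beta,\kappa)$; this condition extends $q$.

\begin{lemma}\label{tail}
Let $\eta$ be active and let $\Lambda$ be smaller than every active stage above $\eta$. If $G\subseteq\PP$ is generic, then every subset of $\Lambda$ in $V[G]$ belongs to $V[G\cap\PP_{\eta+1}]$.
\end{lemma}

\begin{proof}
Put $\alpha=\eta+1$. Fix $p\in\PP$ and a sentence $\sigma$, and let $\sigma^0=\sigma$ and $\sigma^1=\neg\sigma$. For $\alpha\leq\beta\leq\kappa$ let $D^i_\beta$ consist of all $q\res\beta$ such that $q\leq p$ is direct over $p$ from $\beta$ on and $q\Vdash\sigma^i$. We call $q$ a \emph{witness} for $q\res\beta$. The sets $D^i_\beta$ are open in $\PP_\beta$. Let $D_\beta=D^0_\beta\cup D^1_\beta$.

Witnesses can be amalgamated, in the following sense.
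\begin{itemize}
\item[$(*)$] Let $\beta\geq\alpha$ be the successor of an active stage, let $r\leq p\res\beta$, and let $Z\subseteq D_\beta$ be a maximal antichain below $r$, with witnesses $q_a$ for $a\in Z$. Then some $q\leq p$ with $q\res\beta=r$ is direct over $p$ from $\beta$ on and satisfies $a\cat q\leq q_a$ for all $a\in Z$.
\end{itemize}
Indeed, let $\dom(q)\setminus\beta$ be the union of the sets $\dom(q_a)\setminus\beta$. This is a legal domain, since the active stages above $\beta$ exceed $|Z|$. Let $q(\zeta)$ be a name which each $a\in Z$ with $\zeta\in\dom(q_a)$ forces to equal $q_a(\zeta)$. By induction on $\zeta$ we have $(a\cat q)\res\zeta\leq q_a\res\zeta$. The conditions $(a\cat q)\res\zeta$ are predense below $q\res\zeta$, so $q\res\zeta\Vdash q(\zeta)\leq^*p(\zeta)$ for $\zeta\in\dom(p)\setminus\beta$.

We claim that $D_\alpha$ is dense below $p\res\alpha$. Otherwise, choose $p^*\res\alpha\leq p\res\alpha$ with no extension in $D_\alpha$. We continue it to $p^*\leq p$, with $\dom(p^*)\setminus\alpha=\dom(p)\setminus\alpha$, so that $p^*\res\beta$ has no extension in $D_\beta$ for any $\beta\in[\alpha,\kappa]$. For $\beta=\kappa$ this says that no extension of $p^*$ decides $\sigma$, which is absurd.

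At a limit $\beta$, a witness for an extension of $p^*\res\beta$ would be direct over $p$ from some $\beta'\in[\alpha,\beta)$ on, against the induction hypothesis at $\beta'$. The step from $\beta$ to $\beta+1$ is immediate if $\beta\notin\dom(p)$. If $\beta\in\dom(p)$, let $p^*(\beta)$ name a $\leq^*$-extension of $p(\beta)$ deciding, for both $i<2$, the sentence ``the $\PP_{\beta+1}$-generic filter meets $D^i_{\beta+1}$''. Suppose that $s\leq p^*\res(\beta+1)$ lies in $D^i_{\beta+1}$. Then $s\res\beta$ forces that the decision for this $i$ is positive. So $D^i_{\beta+1}$ is dense below $r=s\res\beta\cup\{(\beta,p^*(\beta))\}$. Applying $(*)$ to a maximal antichain inside $D^i_{\beta+1}$ gives $q\Vdash\sigma^i$ with $q\res(\beta+1)=r$ which is direct over $p$ from $\beta$ on. Thus $s\res\beta\in D_\beta$, a contradiction. This proves the claim.

By the claim and $(*)$, there is $q\leq p$ with $q\res\alpha=p\res\alpha$, direct over $p$ from $\alpha$ on, such that $a\cat q$ decides $\sigma$ for densely many $a\leq p\res\alpha$. Given a name $\dot X$ for a subset of $\Lambda$, do this successively for the sentences $\xi\in\dot X$, $\xi<\Lambda$. At limit steps, and at the end, take the union of the domains and coordinatewise $\leq^*$-lower bounds. This is possible because the active stages above $\eta$ exceed $\Lambda$. The final condition forces that $\dot X$ can be computed from $G\cap\PP_\alpha$.
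\end{proof}

\subsection{Extending filters in Prikry-type extensions}
Let $G\subseteq\PP$ be generic, let $\CC\in V[G]$ be $\kappa$-directed closed (possibly trivial), and let $c\subseteq\CC$ be generic. Put $W=V[G][c]$.

\begin{lemma}\label{lift}
Let $\QQ\in W$ be of $\kappa$-Prikry type and let $H\subseteq\QQ$ be generic over $W$. For every sufficiently large cardinal $\Lambda$, some generic extension of $W[H]$ has an elementary $j\colon W\to N$ such that
\[\crit(j)=\kappa,\qquad j(\kappa)>\Lambda,\qquad j\res\Lambda\in N,\qquad \mathcal P(\Lambda)^N=\mathcal P(\Lambda)^{W[H]}.\]
\end{lemma}

\begin{proof}
In $V[G]$, the forcing $\RR=\CC*\dot\QQ$ is of $\kappa$-Prikry type, where $(a',\dot q')\leq^*(a,\dot q)$ means that $a'\leq a$ and $a'\Vdash\dot q'\leq^*\dot q$. Choose a name $\dot\RR$ which is forced to be of this type, and let $\Lambda$ bound the sizes of the transitive closures of $\dot\RR$ and $\PP*\dot\RR$. Take $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\Lambda$, $M^\Lambda\subseteq M$ and $j(\ell)(\kappa)=(\dot\RR,\Lambda)$.

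By the closure of $M$, the stage $\kappa$ is active in $j(\PP)$, with iterand $\dot\RR$, and the next active stage is above $\Lambda$. Also, $M[G][c][H]$ and $W[H]$ have the same subsets of $\Lambda$. Force over $W[H]$ to extend $G*c*H$ to an $M$-generic $K\subseteq j(\PP)$. By Lemma \ref{tail} in $M$, the model $M[K]$ has no further subsets of $\Lambda$. Since $j''G=G\subseteq K$, the embedding lifts to $j\colon V[G]\to M[K]$.

The set $j''c$ lies in $M[K]$, is directed, and has size less than $j(\kappa)$. So it has a lower bound in $j(\CC)$. Force with $j(\CC)$ below it and lift $j$ to $W$. This last forcing adds no subsets of $\Lambda$ to $M[K]$.
\end{proof}

For such a $j$, if $\langle x_\xi:\xi<\Lambda\rangle\in W$ then $\langle j(x_\xi):\xi<\Lambda\rangle\in N$. Consequently, if $X\in W$ has size at most $\Lambda$, then
\begin{equation}\label{transfer}
Y\in W[H]\iff j''Y\in N\qquad\text{for all }Y\subseteq X.
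\end{equation}

Let $\Add(\kappa,\beta)$ be the poset of partial functions from $\beta\times\kappa$ to $2$ of size less than $\kappa$. Let $\AA_\beta$ be its Boolean completion. Both are computed in $W$. For $\alpha\leq\beta$ we regard $\AA_\alpha$ as a complete subalgebra of $\AA_\beta$. Note that $\AA_0=\{0,1\}$.

\begin{prop}\label{prep}
The following hold in $W$.
\begin{enumerate}
\item $\kappa$ is supercompact.
\item No cardinal below $\kappa$ is $\omega_1$-strongly compact.
\item Every $\QQ$ of $\kappa$-Prikry type forces the following. If $F\subseteq\Add(\kappa,\beta)$ is a set of pairwise compatible conditions, then there is an ultrafilter $D\supseteq F$ on $\AA_\beta$ which is closed under infima of sequences from $W$ of length less than $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lift} with $\QQ$ trivial and $\Lambda\geq2^{\lambda^{<\kappa}}$. By \eqref{transfer}, the normal fine measure $\{X\subseteq\mathcal P_\kappa(\lambda): j''\lambda\in j(X)\}$ belongs to $W$.

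(2) Let $\QQ$ consist of the pairs $(s,d)$ of the following form. For some $\alpha<\kappa$, $s\colon\alpha+1\to2$ is the characteristic function of a set of ordinals of cofinality $\omega$ which is nonstationary in every $\beta\leq\alpha$ of uncountable cofinality. The set $d$ is closed, $\max d=\alpha$, and $s$ vanishes on $d$. Put $(s',d')\leq(s,d)$ if $s'\supseteq s$, and $(s',d')\leq^*(s,d)$ if moreover $d'$ end-extends $d$.

The order $\leq^*$ is $\kappa$-closed. Each $(s',d')\leq(s,d)$ is equivalent, with respect to $\leq$, to the $\leq^*$-extension $(s',d\cup\{\max d'\})$ of $(s,d)$. So $\QQ$ is of $\kappa$-Prikry type. As a forcing it is the usual one which keeps $\kappa$ regular and adds a non-reflecting stationary set of ordinals of cofinality $\omega$. The model $N$ of Lemma \ref{lift} sees this set. By elementarity, in $W$ unboundedly many regular $\eta<\kappa$ carry such a set $S$.

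This excludes an $\omega_1$-strongly compact $\delta\leq\eta$, as in \cite{BM}. Indeed, the co-bounded filter on $\eta$ would extend to a countably complete ultrafilter. Its embedding $i$ has $\rho=\sup i''\eta<i(\eta)$ and is continuous at ordinals of cofinality $\omega$. Then $i''S$ is stationary in $\rho$, so $i(S)$ reflects, and hence so does $S$.

(3) Let $H$ be generic and $F\in W[H]$. Apply Lemma \ref{lift} with $\Lambda\geq|\AA_\beta|$. By \eqref{transfer}, both $j''F$ and $j''\AA_\beta$ lie in $N$, where they have size less than $j(\kappa)$. So $\bigcup j''F$ is a condition in the $j(\kappa)$-closed poset $j(\Add(\kappa,\beta))$. It has an extension $q$ such that $q\leq j(a)$ or $q\leq\neg j(a)$ for each $a\in\AA_\beta$. Let $D=\{a\in\AA_\beta:q\leq j(a)\}$. This ultrafilter contains $F$, and it has the required closure since $\crit(j)=\kappa$. Finally $j''D\in N$, so $D\in W[H]$ by \eqref{transfer}.
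\end{proof}

\subsection{Towers of retractions}
For the rest of Section \ref{S2} we work in $W$, which we rename $V$.

\begin{defi}
A \emph{tower of length $\beta$} is a family $\langle E_{\alpha\gamma}:\alpha\leq\gamma<\beta\rangle$ such that:
\begin{enumerate}
\item[(a)] $E_{\alpha\gamma}\colon\AA_\gamma\to\AA_\alpha$ is a Boolean homomorphism preserving infima and suprema of fewer than $\kappa$ elements;
\item[(b)] $E_{\alpha\gamma}$ is the identity on $\AA_\alpha$;
\item[(c)] $E_{\alpha\gamma}\circ E_{\gamma\delta}=E_{\alpha\delta}$ whenever $\alpha\leq\gamma\leq\delta<\beta$.
\end{enumerate}
\end{defi}

One may think of $E_{\alpha\gamma}$ as a conditional expectation. The proof of the next lemma follows this analogy: $\BB$ is the algebra of martingales, and its completeness is the argument of the least supermartingale majorant. A related coherence problem at limit stages motivates the gluing property of Hayut and Poveda \cite{HP}.

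\begin{lemma}\label{tower}
Every tower of length $\beta>0$ extends to a tower of length $\beta+1$. Hence there are towers of every length.
\end{lemma}

\begin{proof}
Let
\[\BB=\Big\{m\in\prod_{\alpha<\beta}\AA_\alpha: E_{\alpha\gamma}(m_\gamma)=m_\alpha\text{ for all }\alpha\leq\gamma<\beta\Big\}.\]
By (a), $\BB$ is a Boolean algebra in which complements, and infima of fewer than $\kappa$ elements, are computed coordinatewise.

\begin{claim}
$\BB$ is complete.
\end{claim}
\begin{proof}[Proof of claim]
Let $X\subseteq\BB$. Let $Z$ be the set of all $z\in\prod_{\alpha<\beta}\AA_\alpha$ which lie coordinatewise above every member of $X$ and satisfy $E_{\alpha\gamma}(z_\gamma)\leq z_\alpha$ for all $\alpha\leq\gamma<\beta$. The set $Z$ contains the constant sequence $1$. As the maps $E_{\alpha\gamma}$ are monotone, $Z$ is closed under arbitrary coordinatewise infima. So it has a least element $z$.

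Fix $\gamma<\beta$. Put $z'_\alpha=E_{\alpha\gamma}(z_\gamma)$ for $\alpha\leq\gamma$, and $z'_\alpha=z_\alpha$ for $\alpha>\gamma$. Then $z'$ is above every member of $X$. For $\alpha\leq\gamma<\delta$ we have
\[E_{\alpha\delta}(z'_\delta)=E_{\alpha\gamma}(E_{\gamma\delta}(z_\delta))\leq E_{\alpha\gamma}(z_\gamma)=z'_\alpha.\]
The inequalities for two indices on the same side of $\gamma$ are immediate, so $z'\in Z$. Therefore $z\leq z'$, which gives $z_\alpha=E_{\alpha\gamma}(z_\gamma)$ for $\alpha\leq\gamma$. Thus $z\in\BB$. Every upper bound of $X$ in $\BB$ belongs to $Z$, so $z$ is the least one.
\end{proof}

For $a\in\AA_\gamma$ with $\gamma<\beta$, define $e(a)\in\BB$ by $e(a)_\alpha=a$ for $\alpha\geq\gamma$ and $e(a)_\alpha=E_{\alpha\gamma}(a)$ for $\alpha<\gamma$. By (b) and (c) this does not depend on the choice of $\gamma$. Moreover $e\res\AA_\gamma$ is a complete embedding. Indeed, for $m\in\BB$ and $a\in\AA_\gamma$, we have $e(a)\leq m$ exactly when $a\leq m_\alpha$ for all $\alpha\geq\gamma$, and this condition is preserved by arbitrary suprema of such $a$.

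\begin{claim}
$\BB$ is forcing equivalent to a poset of $\kappa$-Prikry type.
\end{claim}
\begin{proof}[Proof of claim]
Let $\QQ$ consist of the triples $(m,\alpha,p)$ with $m\in\BB$, $\alpha<\beta$, $p\in\Add(\kappa,\alpha)$ and $p\leq m_\alpha$. Put $(m',\alpha',p')\leq(m,\alpha,p)$ if $m'\leq m$. Use $\leq^*$ if in addition $\alpha'=\alpha$ and $p'\leq p$. Every nonzero $m$ occurs in some triple, so $\QQ$ is equivalent to $\BB$.

A $\leq^*$-descending sequence $(m^\xi,\alpha,p^\xi)$ of length less than $\kappa$ has the lower bound $(\bigwedge_\xi m^\xi,\alpha,\bigcup_\xi p^\xi)$. Now let $(m,\alpha,p)\in\QQ$, and let $b\in\BB$ be the Boolean value of a sentence. Some $p'\leq p$ lies below $b_\alpha$ or below $\neg b_\alpha$. Accordingly, $(m\wedge b,\alpha,p')$ or $(m\wedge\neg b,\alpha,p')$ is a $\leq^*$-extension deciding the sentence.
\end{proof}

Let $H\subseteq\BB$ be generic, and put
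\[F=\Big\{p\in\bigcup_{\alpha<\beta}\Add(\kappa,\alpha): e(p)\in H\Big\}.\]
The members of $F$ are pairwise compatible. Let $D\supseteq F$ be an ultrafilter on $\AA_\beta$ as in Proposition \ref{prep}(3). For $\alpha<\beta$, the set $\{a\in\AA_\alpha:e(a)\in H\}$ is a generic ultrafilter, so it is generated by members of $F$. Hence it equals $D\cap\AA_\alpha$.

Choose a name $\dot D$ which is forced to have these properties, and define $h\colon\AA_\beta\to\BB$ by $h(a)=\bv{\check a\in\dot D}$. Then $h$ is a homomorphism, it preserves infima of fewer than $\kappa$ elements, and it agrees with $e$ on each $\AA_\alpha$ with $\alpha<\beta$. Put
\[E_{\alpha\beta}(a)=h(a)_\alpha\quad(\alpha<\beta),\qquad E_{\beta\beta}=\mathrm{id}.\]
Clause (a) holds because small infima in $\BB$ are coordinatewise. Clause (b) holds because $h$ extends $e$, and (c) holds because $h(a)\in\BB$.

The last assertion follows by recursion, starting from $E_{00}=\mathrm{id}$ and taking unions at limits.
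\end{proof}

\subsection{The proof of Theorem \ref{Main1}}

\begin{prop}\label{tall}
If $\theta$ is $\kappa$-suitable, then there is an elementary $i\colon V\to N$ such that $\crit(i)=\kappa$, $i(\kappa)=\theta$ and $N^{<\kappa}\subseteq N$.
\end{prop}

\begin{proof}
Fix a tower of length $\theta+1$ and write $E_\alpha=E_{\alpha\theta}$. The set $U=\{a\in\AA_\theta:E_0(a)=1\}$ is a $\kappa$-complete ultrafilter. By the definition of a tower,
\begin{equation}\label{local}
E_\alpha(a\wedge b)=a\wedge E_\alpha(b)\ \text{ for }a\in\AA_\alpha,\qquad\text{and}\qquad E_\alpha(b)=1\implies b\in U.
\end{equation}

Let $i\colon V\to N$ be the Boolean ultrapower by $U$ (see \cite{HS}). Thus $N$ consists of the classes $[\tau]$ of $\AA_\theta$-names with $\bv{\tau\in\check V}=1$, modulo the relation $\bv{\sigma=\tau}\in U$. A formula holds in $N$ exactly when the value of its relativization to $\check V$ is in $U$, and $i(x)=[\check x]$. As $U$ is $\kappa$-complete, $N$ is well-founded and $i$ fixes every ordinal below $\kappa$. We identify $N$ with its transitive collapse. Given names $\tau_\xi$ for $\xi<\nu<\kappa$, the natural name $\tau$ for their sequence is forced to lie in $\check V$, since $\Add(\kappa,\theta)$ is $\kappa$-closed. Then $[\tau]=\langle[\tau_\xi]:\xi<\nu\rangle$. So $N^{<\kappa}\subseteq N$.

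It remains to compute $i(\kappa)$. Say that $\tau$ is \emph{based on $\alpha$} if $\bv{\tau<\kappa}=1$ and $\bv{\tau=\xi}\in\AA_\alpha$ for all $\xi<\kappa$. Let $I_\alpha$ be the set of classes of such names. Since $\Add(\kappa,\theta)$ is $\kappa^+$-cc and $\cf(\theta)>\kappa$,
\[i(\kappa)=\bigcup_{\alpha<\theta}I_\alpha,\qquad\text{and}\qquad |I_\alpha|\leq|\AA_\alpha|^\kappa\leq(|\alpha|+\kappa)^\kappa<\theta\quad\text{for }\alpha<\theta.\]

\begin{claim}
Each $I_\alpha$ is an ordinal.
\end{claim}
\begin{proof}[Proof of claim]
Let $\sigma$ be based on $\alpha$ and let $[\tau]<[\sigma]$. We may assume that $\bv{\tau\leq\sigma}=1$. The elements $b_\xi=E_\alpha(\bv{\tau=\xi})$, for $\xi<\kappa$, are pairwise disjoint. For $\nu<\kappa$ we have $\bv{\sigma=\nu}\leq\bigvee_{\xi\leq\nu}\bv{\tau=\xi}$. Applying $E_\alpha$ gives $\bv{\sigma=\nu}\leq\bigvee_{\xi\leq\nu}b_\xi$. Hence $\bigvee_{\xi<\kappa}b_\xi=1$, and there is a name $\tau'$ based on $\alpha$ with $\bv{\tau'=\xi}=b_\xi$. By \eqref{local},
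\[b_\xi\wedge E_\alpha(\bv{\tau=\tau'})=E_\alpha(b_\xi\wedge\bv{\tau=\xi})=b_\xi\qquad(\xi<\kappa).\]
So $E_\alpha(\bv{\tau=\tau'})=1$, and $[\tau]=[\tau']\in I_\alpha$.
\end{proof}

\begin{claim}
$I_\alpha\subsetneq I_{\alpha+1}$ for each $\alpha<\theta$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\dot x$ name the generic function $\kappa\to2$ at coordinate $\alpha$. Let $\dot y$ be the $\AA_\alpha$-name for a function $\kappa\to2$ with $\bv{\dot y(\xi)=1}=E_\alpha(\bv{\dot x(\xi)=1})$. Then $E_\alpha(\bv{\dot x(\xi)\neq\dot y(\xi)})=0$ for every $\xi$. On the other hand $\bv{\dot x\neq\dot y}=1$, since $\dot x$ is Cohen generic over $V^{\AA_\alpha}$.

Let $\tau$ name the first place where $\dot x$ and $\dot y$ differ. It is based on $\alpha+1$, and $E_\alpha(\bv{\tau=\xi})=0$ for all $\xi<\kappa$. If $\sigma$ is based on $\alpha$, then \eqref{local} gives
\[\bv{\sigma=\xi}\wedge E_\alpha(\bv{\tau=\sigma})=E_\alpha(\bv{\sigma=\xi}\wedge\bv{\tau=\xi})=0\qquad(\xi<\kappa).\]
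So $E_\alpha(\bv{\tau\neq\sigma})=1$, and $[\tau]\neq[\sigma]$.
\end{proof}

Thus $i(\kappa)$ is the supremum of a strictly increasing $\theta$-sequence of ordinals below $\theta$. That is, $i(\kappa)=\theta$.
\end{proof}

The last step is a theorem of $\ZFC$. It is the known device of composing a tallness embedding with a supercompactness embedding; compare \cite{HamTall} and \cite[\S2.1]{Pov}.

\begin{lemma}\label{compose}
Let $\kappa$ be $\lambda$-supercompact, where $\lambda^{<\kappa}=\lambda$, and let $\theta$ be $\lambda$-suitable. Suppose that $i\colon V\to N$ is a definable elementary embedding with $\crit(i)=\kappa$, $i(\kappa)=\theta$ and $N^{<\kappa}\subseteq N$. Then there is an elementary $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)=\theta$ and $M^\lambda\subseteq M$.
\end{lemma}

\begin{proof}
Let $k\colon V\to M_0$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\lambda)$, which is a set of size $\lambda$. Since $\cf(\theta)>\lambda$, the map $k$ is continuous at $\theta$. Also $|k(\mu)|\leq|\mu|^\lambda<\theta$ for $\mu<\theta$. So $k(\theta)=\theta$. The inner model $M=k(N)$ is closed in $M_0$ under sequences of length less than $k(\kappa)$. Hence it is closed under $\lambda$-sequences in $V$. Take $j=k\circ i$.
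\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
The necessity of $\lambda$-suitability was noted in the introduction. A $\lambda$-suitable cardinal is $\kappa$-suitable, so sufficiency follows from Proposition \ref{prep}(1), Proposition \ref{tall} and Lemma \ref{compose}. Clause (2) follows from Proposition \ref{prep}(1) and (2).

Finally, let $n\geq1$ and let $\lambda>\kappa$ be regular, so that $\lambda^{<\kappa}=\lambda$ by Solovay's theorem. The club class $C^{(n)}$ consists of strong limit cardinals and has members of cofinality $\lambda^+$. These are $\lambda$-suitable, so $\kappa$ is \Cn-supercompact. There are measurable cardinals below any supercompact, and \eqref{crisis} follows.
\end{proof}

\subsection{Some consequences of Theorem \ref{Main1}}

\begin{cor}\label{equi}
The following theories are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a supercompact cardinal.
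\item There is a $C^{(1)}$-supercompact cardinal.
\item There is a supercompact cardinal and \eqref{crisis} holds, as a scheme over all $n\geq1$.
\end{enumerate}
\end{cor}

\begin{cor}
Relative to one supercompact cardinal, it is consistent that $\kappa$ is \Cn-supercompact for all $n$, that this is indestructible by $\kappa$-directed closed forcing, and that there is no inaccessible cardinal above $\kappa$.
\end{cor}

\begin{proof}
Cut the universe at the first inaccessible above $\kappa$, if there is one, and force with $\PP$.
\end{proof}

In particular, adding any number of Cohen subsets to $\kappa$ over $V^\PP$ preserves its \Cn-supercompactness.

\section{Every supercompact can be \Cn-supercompact}\label{S3}

The forcing $\PP$ destroys all strongly compact cardinals below $\kappa$, so Theorem \ref{Main2} needs another argument. We keep the supercompact cardinals that are superstrong with target $\Omega$, and destroy the others. A superstrong embedding moves the pattern of kept cardinals to a different pattern. We therefore use two posets, one that keeps and one that destroys, each of which adds a generic filter for the other. Destroying unwanted cardinals by a forcing with highly directed closed dense subsets is also a feature of \cite{Pov}. The idea that a Cohen set absorbs such a forcing goes back to Kunen \cite{Kun}.

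We use Easton's lemma repeatedly: for regular $\mu$, if $\mathbb X$ is $\mu$-cc and $\mathbb Y$ is $\mu$-closed, then $\mathbb Y$ adds no sequences of ordinals of length less than $\mu$ to $V^{\mathbb X}$.

\subsection{The forcing}
Let $\Omega$ be extendible and let $S$ be the set of supercompact cardinals of $V_\Omega$. Let $\Sigma$ be the set of $\kappa\in S$ for which there is an extender embedding $i\colon V\to N$ with $\crit(i)=\kappa$, $i(\kappa)=\Omega$ and $V_\Omega\subseteq N$.

The set $\Sigma$ is stationary. To see this, let $J\colon V_{\Omega+\omega}\to V_{J(\Omega)+\omega}$ be elementary with critical point $\Omega$. Then $\Omega$ is supercompact in $V_{J(\Omega)}$, and the extender derived from $J$ shows that $\Omega\in J(\Sigma)$.

For inaccessible $\eta\in\Omega\setminus S$, let $f(\eta)$ be the least $\gamma\geq\eta$ such that $\eta$ is not $\gamma$-supercompact. Put $f(\eta)=0$ otherwise. We use the standard fact that
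\begin{equation}\label{reflect}
\text{if $\eta<\eta'\in S$ and $\eta$ is $\gamma$-supercompact for all $\gamma<\eta'$, then $\eta\in S$.}
\end{equation}
In particular the members of $S$ are closed under $f$.

Let $\LL$ be the following Easton iteration of length $\Omega$, a version of the preparations in \cite{Apt,HamLott}. Stage $0$ adds a Cohen real. At an inaccessible $\eta\notin S$ closed under $f$, we force with the lottery sum of all $\eta$-directed closed posets whose underlying set is an ordinal below $f(\eta)$. That is, the generic filter selects one of these posets and is generic for it. All other stages are trivial.

The iteration is definable over $V_\Omega$ without parameters. For $\eta\in S\cup\{\Omega\}$, the poset $\LL_\eta\subseteq V_\eta$ is $\eta$-cc and keeps $\eta$ Mahlo, and the rest of the iteration is $\eta^+$-directed closed. Let $G\subseteq\LL$ be generic.

Work in $V[G]$. For $\eta\in S\cup\{\Omega\}$ let $\CC_\eta={}^{<\eta}\eta$, ordered by end-extension. Let $\KK_\eta$ consist of those $s\in\CC_\eta$ whose support $\{\xi:s(\xi)\neq0\}$ is nonstationary in every inaccessible $\zeta\leq\lh(s)$.

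\begin{lemma}\label{K}
Let $\eta\in S$.
\begin{enumerate}
\item For infinite $\gamma<\eta$, the conditions of length greater than $\gamma$ form a dense $\gamma^+$-directed closed subset of $\KK_\eta$.
\item The support of the $\KK_\eta$-generic function is stationary in $\eta$, and nonstationary in every inaccessible below $\eta$.
\item There are projections $\KK_\eta\to\CC_\eta$ and $\CC_\eta\to\KK_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any condition can be extended by zeros. A directed set is a chain. If a chain of at most $\gamma$ such conditions has no last element, then its union has singular length, and so is a condition.

(2) Given a name for a club, build an $\omega$-chain whose union forces its own length into the club. Then append the value $1$. The second assertion is immediate.

(3) Send $s\in\KK_\eta$ to $\langle s(\xi+1):\xi+1<\lh(s)\rangle$. This is a projection, because a condition can be continued with arbitrary values at successor places and zeros at limit places.

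For the other direction, enumerate $\KK_\eta$ as $\langle s_\nu:\nu<\eta\rangle$ and put $\rho(\emptyset)=\emptyset$. Let $\rho(t\cat\nu)$ be $s_\nu\cat0$ if $s_\nu\supseteq\rho(t)$, and $\rho(t)\cat0$ otherwise. For $t$ of limit length let $\rho(t)=\big(\bigcup_{\xi<\lh(t)}\rho(t\res\xi)\big)\cat0$. This is a condition, since the places of the appended zeros form a closed set. The map $\rho$ preserves order, and any $s_\nu\supseteq\rho(t)$ is extended by $\rho(t\cat\nu)$.
\end{proof}

For $A\subseteq S$, let $\RR^A$ be the Easton product of the posets $\CC_\eta$ for $\eta\in A$ and $\KK_\eta$ for $\eta\in S\setminus A$. By Lemma \ref{K}(3), for any $A,A'\subseteq S$ there is a projection $\RR^A\to\RR^{A'}$ which is the identity on the coordinates where $A$ and $A'$ agree.

Put $\RR=\RR^\Sigma$, let $r\subseteq\RR$ be generic over $V[G]$, and let $W=V[G][r]$. Subscripts denote restrictions to intervals. By Lemma \ref{K}(1), $\RR_{>\gamma}$ has a dense $\gamma^+$-directed closed subset, and we pass to such subsets without comment. For $\kappa\in\Sigma$, the poset $\RR_{<\kappa}\in V[G_\kappa]$ is $\kappa$-cc and $\RR_{\geq\kappa}$ is $\kappa$-directed closed. So Easton's lemma gives
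\begin{equation}\label{agree}
W_\kappa\subseteq V[G_\kappa][r_{<\kappa}],\qquad W_{\kappa+1}\subseteq V[G_\kappa][r_{\leq\kappa}],
\end{equation}
and $\kappa$ stays inaccessible. The whole forcing is $\Omega$-cc. Hence $\Sigma$ is stationary and $\Omega$ is Mahlo in $W$.

\subsection{The proof of Theorem \ref{Main2}}

\begin{lemma}\label{which}
The supercompact cardinals of $W_\Omega$ are exactly the members of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\kappa\in\Sigma$ and $\kappa\leq\lambda<\zeta\in\Sigma$. By \eqref{agree} it suffices to show that $\kappa$ is $\lambda$-supercompact in $V[G_\zeta][r_{<\zeta}]$. This model is an extension by $\LL_\kappa*(\CC\times\RR_{<\kappa})$, where $\CC=\LL_{[\kappa,\zeta)}*\RR_{[\kappa,\zeta)}$ is $\kappa$-directed closed and of size $\zeta$ in $V[G_\kappa]$.

Let $\Lambda<\Omega$ be a strong limit cardinal of cofinality above $\zeta$. Let $j\colon V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\Lambda)$ which is minimal in the Mitchell order. In $M$, the cardinal $\kappa$ is $\gamma$-supercompact for all $\gamma<\Lambda$, but not for $\gamma=\Lambda$. So $j(f)(\kappa)=\Lambda$, and $j(S)\cap[\kappa,\Lambda]=\emptyset$ by \eqref{reflect}. Thus the lottery at stage $\kappa$ of $j(\LL_\kappa)$ contains a copy of $\CC$, and the next nontrivial stage is above $\Lambda$.

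Below the condition selecting $\CC$, the image under $j$ of our forcing is equivalent to $\LL_\kappa*\CC*(\RR_{<\kappa}\times\TT)$, where
\[\TT=j(\LL_\kappa)_{>\Lambda}*\big(j(\RR_{<\kappa})_{>\Lambda}\times j(\CC)\big)\]
is $\Lambda^+$-closed in the extension of $M$ by $\LL_\kappa*\CC$. As in Lemma \ref{lift}, $j(\CC)$ has a master condition. Forcing with $\TT$ below it lifts $j$ to $V[G_\zeta][r_{<\zeta}]$. By Easton's lemma, $\TT$ adds no subsets of $\Lambda$ to $M[G_\zeta][r_{<\zeta}]$. So the derived measure on $\mathcal P_\kappa(\lambda)$ belongs to $V[G_\zeta][r_{<\zeta}]$, as in Proposition \ref{prep}(1).

Conversely, let $\eta$ be supercompact in $W_\Omega$. The model $W$ arises by adding a Cohen real and then forcing with a countably closed poset. By Hamkins' theorem \cite{HamApp}, a cardinal which is $\gamma$-supercompact in such an extension is $\gamma$-supercompact in $V$. Hence $\eta\in S$.

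Suppose that $\eta\notin\Sigma$. Then $\KK_\eta$ adds to $V[G]$ a stationary subset of $\eta$ which reflects at no inaccessible. In the resulting model $\eta$ is Mahlo, as it is in $W$. So $\RR_{<\eta}$ is $\eta$-cc there and preserves the stationarity of this set. By Easton's lemma, $\RR_{>\eta}$ adds no further subsets of $\eta$. Therefore $\eta$ is not weakly compact in $W$, a contradiction.
\end{proof}

The last paragraph of the next proof is an elementary chain argument of the kind used by Tsaprounis \cite{Tsa}.

\begin{lemma}\label{targets}
Let $\kappa\in\Sigma$. In $W$ there is a club of $\theta<\Omega$ such that, if $\theta$ is inaccessible, then $W_\Omega$ has a definable elementary embedding with critical point $\kappa$ and target $\theta$ into an inner model closed under sequences of length less than $\kappa$.
\end{lemma}

\begin{proof}
Let $i\colon V\to N$ witness $\kappa\in\Sigma$. We may assume that every element of $N$ has the form $i(F)(a)$ with $\dom(F)=V_\kappa$ and $a\in V_\Omega$. Then $|V_{\Omega+1}\cap N|=\Omega$. Since $V_\kappa\prec V_\Omega\subseteq N$, we have $i(\LL_\kappa)=\LL$ and $i(S\cap\kappa)=S$. So $i$ lifts to $i\colon V[G_\kappa]\to N[G]$, with $i(\CC_\kappa)=\CC_\Omega$ and $i(\RR_{<\kappa})=\RR^A$ for $A=i(\Sigma\cap\kappa)$.

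Project $r$ to a $V[G]$-generic $r'\subseteq\RR^A$. As $A\cap\kappa=\Sigma\cap\kappa$, we have $r'_{<\kappa}=r_{<\kappa}$. So $i$ lifts further to
\[i\colon V[G_\kappa][r_{<\kappa}]\to N[G][r'].\]

It remains to lift through the $\CC_\kappa$-generic function $x\colon\kappa\to\kappa$ given by $r$. This function is not a condition in $\CC_\Omega$, but it becomes one after an ultrapower. By Lemma \ref{which} there is a normal measure on $\kappa$ in $W$. Let $k\colon W\to M$ be its ultrapower. Then $k(\Omega)=\Omega$, and
\[x=k(x)\res\kappa\in k(\CC_\kappa)\subseteq k(\CC_\Omega).\]
We apply $k$ to inner models of $W$ by applying it to their rank initial segments.

In $V[G]$ the poset $\CC_\Omega$ is $\Omega$-closed, and only $\Omega$ many of its dense subsets lie in $N[G]$. So each of its conditions extends to an $N[G]$-generic function in $V[G]$. By elementarity, $x$ extends to some $x^*\in k(V[G])$ which is $k(\CC_\Omega)$-generic over $k(N[G])$. As $k(r')$ is generic over $k(V[G])$, the objects $x^*$ and $k(r')$ are mutually generic over $k(N[G])$. The map $k\circ i$ fixes each condition in $\CC_\kappa$. Hence it lifts, within $W$, to
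\[e\colon V[G_\kappa][r_{\leq\kappa}]\to k(N[G])[k(r')][x^*].\]
Here $\crit(e)=\kappa$ and $e(\kappa)=\Omega$. By \eqref{agree}, the domain of $e$ includes $W_{\kappa+1}$.

Put $Y=i(W_\kappa)=(V_\Omega)^{V[G][r']}$ and $X=e(W_\kappa)=k(Y)$. By Easton's lemma, every sequence of ordinals of length less than $\kappa$ in $W$ lies in $V[G][r_{<\kappa}]\subseteq V[G][r']$. So $Y$ is closed under sequences of length less than $\kappa$ in $W$. By elementarity and $M^\kappa\subseteq M$, the same holds for $X$.

There are fewer than $\Omega$ functions $F\colon W_\kappa\to W_\kappa$ in $W$. So for club many $\theta\in(\kappa,\Omega)$, the set $X_\theta=X\cap W_\theta$ is closed under all the maps $e(F)$. Let $\theta$ be inaccessible and in this club. The ultrafilters $U_a=\{B\subseteq W_\kappa:a\in e(B)\}$, for $a\in X_\theta$, are $\kappa$-complete, and they form an extender which belongs to $W_\Omega$. It is $\kappa$-directed, because $X_\theta$ is closed under sequences of length less than $\kappa$. Its ultrapower is therefore well-founded and closed under such sequences. The image of $\kappa$ in it is the order type of
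\[\{e(F)(a): a\in X_\theta,\ F\colon W_\kappa\to\kappa\},\]
and this set is exactly $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Lemma \ref{which}, the supercompact cardinals of $W_\Omega$ form the stationary set $\Sigma$. Let $\kappa\in\Sigma$ and $\kappa\leq\lambda=\lambda^{<\kappa}<\Omega$. As $\Omega$ is Mahlo, the club of Lemma \ref{targets} contains an inaccessible $\theta>\lambda$ with $W_\theta\prec W_\Omega$. This $\theta$ is $\lambda$-suitable and lies in every class $C^{(n)}$ of $W_\Omega$. Now apply Lemma \ref{compose} in $W_\Omega$.
\end{proof}

\section{A summary of what is known}\label{S4}

Starting from one supercompact cardinal $\kappa$, both extremes are now available. By \cite{HMP}, under $\mathrm{GCH}$ one can force that $\kappa$ stays supercompact while no limit cardinal is the target of an embedding with critical point $\kappa$ into a countably closed model. By Theorem \ref{Main1}, one can instead force that every suitable cardinal is a target. Corollary \ref{equi} shows that the notions of \Cn-supercompactness do not form an increasing hierarchy in consistency strength.

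The model of Theorem \ref{Main1} also violates Woodin's Extender Embedding Axiom (see \cite{HMP,Pov}), which would make $\kappa$ superstrong with each of its limit cardinal targets $\theta$. Indeed, for $\theta\in C^{(3)}$ we would get $V_\kappa\prec V_\theta$, and so a supercompact cardinal below $\kappa$. The failure of this axiom therefore requires no more than one supercompact.

For many supercompacts, Theorem \ref{Main2} extends the configuration of \cite{Pov} from $n=1$ to all $n$, and needs only an extendible cardinal. Poveda also shows that his configuration is compatible with Vop\v enka's Principle and with $I_0$. We make no such claim for ours.

\section{Open questions and concluding remarks}\label{S5}

The hypothesis of Theorem \ref{Main1} is optimal, but we do not know the exact strength of the conclusion of Theorem \ref{Main2}. The first open case is the following.

\begin{quest}
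Are two $C^{(1)}$-supercompact cardinals equiconsistent with two supercompact cardinals?
\end{quest}

Proposition \ref{prep}(2) shows that our preparation cannot be applied to the larger cardinal while preserving the smaller one.

The construction of towers used Proposition \ref{prep}(3), whose proof needs supercompactness. The conclusion of Proposition \ref{tall}, however, is only a form of tallness.

\begin{quest}
What is the consistency strength of an embedding $j\colon V\to M$ with critical point $\kappa$ such that $M^\kappa\subseteq M$ and $j(\kappa)$ is a strong limit cardinal? Does a strong cardinal suffice?
\end{quest}

\end{document}
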